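\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,mathrsfs,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}

\begin{document}
\title[Dimension formulas for Sturm Hamiltonians]
{A short proof of the dimension formulas for the spectrum of Sturm Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_{\alpha,V}$ be the spectrum of the Sturm Hamiltonian with irrational
frequency $\alpha=[0;a_1,a_2,\cdots]$ and coupling $V$. Liu, Qu and Wen proved for
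$V\ge24$ that
$$
\dim_H\Sigma_{\alpha,V}=s_*(V)\quad\text{and}\quad
\overline{\dim}_B\,\Sigma_{\alpha,V}=s^*(V),
$$
where $s_*(V)$ and $s^*(V)$ are the pre-dimensions, and that the upper box dimension
equals $1$ exactly when $(a_1\cdots a_k)^{1/k}$ is unbounded. We give a short
elementary proof, which works for all $V>4$. One trigonometric equation replaces the
estimates on Chebyshev polynomials, and H\"older's inequality replaces the truncation
of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Given an irrational frequency $\alpha\in(0,1)$, a coupling $V>0$ and a phase
$\phi\in[0,1)$, the Sturm Hamiltonian acts on $\ell^2(\Z)$ by
$$
(H\psi)_n=\psi_{n-1}+\psi_{n+1}+V\chi_{[1-\alpha,1)}(n\alpha+\phi \bmod 1)\,\psi_n .
$$
Its spectrum $\Sigma=\Sigma_{\alpha,V}$ does not depend on $\phi$ and is a Cantor set
of zero Lebesgue measure \cite{BIST}. This paper concerns the Hausdorff and upper box
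dimensions of $\Sigma$.

For the Fibonacci frequency $(\sqrt5-1)/2$ one can use the hyperbolicity of a single
trace map. In this way Damanik, Embree, Gorodetski and Tcheremchantsev \cite{DEGT}
showed that the two dimensions agree for $V\ge16$.

For a general frequency $\alpha=[0;a_1,a_2,\cdots]$, put
$$
\delta_k=(a_1\cdots a_k)^{1/k},\qquad
K_*(\alpha)=\liminf_{k\to\infty}\delta_k,\qquad
K^*(\alpha)=\limsup_{k\to\infty}\delta_k .
$$
When $V>4$, Raymond \cite{R} constructed nested coverings of $\Sigma$ by bands of
periodic approximants. They define two pre-dimensions $s_*(V)\le s^*(V)$, see
\eqref{predim}. For large $V$, Liu and Wen \cite{LW} showed that $\dim_H\Sigma<1$ if
and only if $K_*(\alpha)<\infty$. Liu, Peyri\`ere and Wen \cite{LPW} obtained
$\dim_H\Sigma\le s_*(V)$ and $\overline{\dim}_B\,\Sigma\ge s^*(V)$. Equality was proved
by Fan, Liu and Wen \cite{FLW} for bounded $(a_k)$ and large $V$, and by Liu, Qu and Wen
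\cite{LQW} for every $\alpha$ and $V\ge24$. The later results on typical frequencies in
\cite{DG,CQ,CQ2} build on \cite{LQW} and keep the hypothesis $V\ge24$. For recent work
in other directions, on frequencies of bounded type and on trace maps, see
\cite{Lu,JL,cone}.

We give a new proof of the main theorem of \cite{LQW}, in the following form.

\begin{theo}\label{main}
Let $V>4$ and let $\alpha\in(0,1)$ be irrational. Then
\begin{equation}\label{formula}
\dim_H\Sigma_{\alpha,V}=s_*(V)\quad\text{and}\quad
\overline{\dim}_B\,\Sigma_{\alpha,V}=s^*(V).
\end{equation}
Moreover
\begin{equation}\label{dichotomy}
\begin{cases}
\overline{\dim}_B\,\Sigma_{\alpha,V}\in(0,1)&\text{if }K^*(\alpha)<\infty,\\
\overline{\dim}_B\,\Sigma_{\alpha,V}=1&\text{if }K^*(\alpha)=\infty,
\end{cases}
\end{equation}
and the same alternative holds for $\dim_H\Sigma_{\alpha,V}$ with $K_*(\alpha)$ in
place of $K^*(\alpha)$.
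\end{theo}

\begin{rem}
1) For $V\ge24$ this is \cite[Theorem 1.1]{LQW} together with the alternative of
\cite{LW}. As far as we know, the formulas \eqref{formula} for arbitrary $\alpha$ are
new when $4<V<24$.

2) The only fact about the spectrum that we quote is the combinatorial description of
Raymond's coverings, which is already needed to define $s_*$ and $s^*$. All estimates
are proved here.

3) The paper \cite{LQW} also studies how $s_*$ and $s^*$ depend on $V$. Those are
separate theorems, and we do not treat them.
\end{rem}

Let us compare the argument with that of \cite{LQW}, which has three technical parts.

The first part is the bounded variation and covariation of the bands. In
\cite{FLW,LQW} a generating polynomial is expressed through its two predecessors by
Chebyshev polynomials. The arguments of these polynomials are localized, two
derivatives are estimated, and an eight-term expansion is fed into several inductions.
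We solve instead for the \emph{middle} one of three consecutive generating
polynomials. If their values, with suitable signs, are $u$, $2\cos\theta$ and $v$, then
\begin{equation}\label{intro-eq}
m\theta+g(u,\theta)\mp g(v,\theta)=l\pi
\end{equation}
for integers $0<l<m$ and one explicit function $g$. A partial quotient enters only
through $m$, and a large $m$ does no harm. The middle value is a contracting function
of the outer two as soon as $V>4$. Distortion and covariation then follow together by
summing two inequalities.

The second part is a family of Gibbs like measures, with two-sided estimates for each
type of band. We need only an upper bound for weights on a finite covering.

The third part deals with the very unequal lengths of the children of a band when
$a_k$ is large. In \cite{LQW} the short children are deleted, the dimension of the
truncated set is computed, and the truncation is removed by a limiting argument. Here
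nothing is deleted. An interval contains at most $6a_k$ maximal bands of order $k$, so
H\"older's inequality loses a factor of size $a_k^{1-\beta}$, and the partition function
gains the same factor at that order.

Several ideas come from earlier work. Ladders are due to \cite{FLW}, and the strategy
of passing from distortion to covariation to a mass distribution is that of
\cite{MRW,FLW,LQW}. An inequality of the form \eqref{delta} is used in \cite{LQW}, and
Section \ref{gibbs-sec} is a one-sided, shortened version of the comparison of types
made there. Describing a hyperbolic map by mixed boundary data is a standard device,
see \cite{PY}, and so is the amplitude--phase form of a linear recursion. The
interpolation in Section \ref{box-sec} is familiar from Moran sets \cite{FWW}.

The paper is arranged as follows. Section \ref{structure} recalls the coverings, and
Section \ref{prepare} states the estimates that we need. From them we deduce
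\eqref{formula} in Section \ref{dim-sec} and \eqref{dichotomy} in Section
\ref{dich-sec}. The estimates themselves are proved in Sections
\ref{ladder-sec}--\ref{gibbs-sec}.

\section{The structure of the spectrum}\label{structure}

From now on $\alpha$ and $V>4$ are fixed. The transfer matrices are given by
$$
M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\qquad
M_0=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
M_{k+1}=M_{k-1}M_k^{a_{k+1}}\quad(k\ge0).
$$
For $k\ge0$ and $p\ge-1$ let $t_{(k,p)}=\tr M_{k-1}M_k^p$ and
$\sigma_{(k,p)}=\{x\in\R:|t_{(k,p)}(x)|\le2\}$. The components of $\sigma_{(k,p)}$ are
its \emph{bands}, and $t_{(k,p)}$ is their \emph{generating polynomial}. We have
$t_{(k+1,0)}=\tr M_k$. Since all the matrices have determinant $1$, for $p\ge0$ and
$a=a_{k+1}$,
\begin{gather}
t_{(k,p+1)}=t_{(k+1,0)}\,t_{(k,p)}-t_{(k,p-1)},\label{rec}\\
t_{(k,a-1)}=t_{(k+1,-1)},\qquad t_{(k,a)}=t_{(k+2,0)},\qquad
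t_{(k,a+1)}=t_{(k+1,1)}.\label{shift}
\end{gather}

\begin{defi}[\cite{R,LW}]\label{types}
A \emph{spectral generating band of order $k\ge0$} is one of the following:

type \I: a band of $\sigma_{(k,1)}$ contained in $\sigma_{(k,0)}$;

type \II: a band of $\sigma_{(k+1,0)}$ contained in $\sigma_{(k,-1)}$;

type \III: a band of $\sigma_{(k+1,0)}$ contained in $\sigma_{(k,0)}$.

\noindent We write $\G_k$ for the set of these bands.
\end{defi}

The following facts hold for $V>4$; see \cite{R,LW} and the exposition \cite{BBBRT}.
\begin{itemize}
\item[(A)] The members of $\G_k$ are disjoint compact intervals, each of exactly one
type. The set $\G_0$ consists of $[V-2,V+2]$, of type \I, and $[-2,2]$, of type \III.
\item[(B)] Each band of $\G_{k+1}$ lies in a band of $\G_k$, its \emph{parent}. With
$a=a_{k+1}$, the numbers of \emph{children} of a band of $\G_k$ are
$$
\begin{array}{c|ccc}
\text{parent}\ \backslash\ \text{child}&\I&\II&\III\\ \hline
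\I&0&1&0\\
\II&a+1&0&a\\
\III&a&0&a-1
\end{array}
$$
\item[(C)] $\Sigma=\bigcap_{k\ge0}\bigcup_{B\in\G_k}B$.
\end{itemize}
Thus a band of order $k$ has at least one and at most $3a_{k+1}$ children, and it meets
$\Sigma$. For $B\in\G_k$ and $n\ge k$, let $\G_n(B)$ be the set of bands of $\G_n$
contained in $B$. Put
$$
b_{k,\beta}=\sum_{B\in\G_k}|B|^\beta\qquad(\beta\ge0).
$$
For large $k$ all bands of $\G_k$ are shorter than $1$, by Proposition \ref{step}(iii)
below. Then there is a unique $s_k>0$ with $b_{k,s_k}=1$, and the
\emph{pre-dimensions} are
\begin{equation}\label{predim}
s_*=s_*(V)=\liminf_{k\to\infty}s_k,\qquad s^*=s^*(V)=\limsup_{k\to\infty}s_k .
\end{equation}

\section{Distortion, covariation and a Gibbs like estimate}\label{prepare}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\alpha$ and $V$, and
$X\sim Y$ if $X\lesssim Y\lesssim X$. In particular the constants are uniform in the
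orders, in the bands and in $\beta\in[0,1]$.

\begin{theo}[Bounded distortion and covariation]\label{cov}\

{\rm(i)} If $B\in\G_k$ has generating polynomial $h$, then $|h'(x)|\,|B|\sim1$ for
$x\in B$.

{\rm(ii)} If $B,\tilde B\in\G_k$ have the same type and $n\ge k$, there is a bijection
$B'\mapsto\tilde B'$ from $\G_n(B)$ to $\G_n(\tilde B)$ such that
$|B'|/|B|\sim|\tilde B'|/|\tilde B|$.
\end{theo}

\begin{prop}[Lengths of bands]\label{step}
Let $B\in\G_{k-1}$, $k\ge1$.

{\rm(i)} Suppose that $B$ has type {\rm II} or {\rm III}. If it has $m-1\ge1$ children
of a given type, these can be numbered $B_1,\dots,B_{m-1}$ so that
$$
\frac{|B_l|}{|B|}\sim\frac1m\sin^2\frac{l\pi}{m}.
$$
Moreover, $B$ contains an interval of length $\gtrsim a_k^{-2}|B|$ that meets no child.

{\rm(ii)} If $B$ has type {\rm I}, its child $B'$ satisfies
$\ln(|B|/|B'|)\lesssim a_k$, and $B'=B$ when $a_k=1$.

{\rm(iii)} $d_k:=\max_{B'\in\G_k}|B'|\le4(V-3)^{-\lfloor k/2\rfloor}$.
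\end{prop}

Note that $a_k\le m\le a_k+2$ in (i). Both results are proved in Section
\ref{cov-sec}.

Let $b^T_{k,\beta}$ be the part of the sum $b_{k,\beta}$ that comes from bands of type
$T$. For $U\subset\R$ define
$$
\mu_{n,\beta}(U)=\frac1{b_{n,\beta}}\sum_{B\in\G_n,\ B\subset U}|B|^\beta .
$$

\begin{theo}[Gibbs like estimate]\label{gibbs}
For $0\le\beta\le1$, $0\le k\le n$ and $B\in\G_k$,
\begin{gather}
b_{k,\beta}\sim b^{\II}_{k,\beta}+b^{\III}_{k,\beta},\qquad
b_{k+1,\beta}\sim a_{k+1}^{1-\beta}\,b_{k,\beta},\label{growth}\\
\mu_{n,\beta}(B)\lesssim|B|^\beta/b_{k,\beta}.\label{mass}
\end{gather}
\end{theo}

This is proved in Section \ref{gibbs-sec}.

\section{Dimension formulas}\label{dim-sec}

For large $k$ we have $b_{k,\beta}\ge d_k^{\beta-s_k}$ if $\beta\le s_k$, and the
opposite inequality if $\beta\ge s_k$. Since $d_k$ decays exponentially,
\begin{equation}\label{series}
\sum_k\frac1{b_{k,\beta}}<\infty\quad\text{if }0\le\beta<s_*,\qquad\quad
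\sum_kb_{k,\beta}<\infty\quad\text{if }\beta>s^*.
\end{equation}

\subsection{The upper box dimension}\label{box-sec}

Let $N(\rho)$ be the least number of closed intervals of length $\rho$ that cover
$\Sigma$.

Take $\beta>\gamma>\overline{\dim}_B\,\Sigma$, so that $N(2^{-j})\le C2^{j\gamma}$ for
$j\ge0$. The bands of $\G_k$ are disjoint and meet $\Sigma$. Hence at most
$3N(2^{-j})$ of them have length in $(2^{-j-1},2^{-j}]$, and for large $k$
$$
b_{k,\beta}\le3C\sum_{j:\ 2^{-j-1}<d_k}2^{j(\gamma-\beta)}\longrightarrow0 .
$$
So $s_k<\beta$ eventually. This proves $s^*\le\overline{\dim}_B\,\Sigma\le1$.

For the converse we may assume $s^*<1$. Take $s^*<\beta<1$ and $0<\rho<4$. Each point
of $\Sigma$ lies in a band of length at most $\rho$ whose parent is longer than $\rho$.
Let $B\in\G_k$ with $|B|>\rho$. We can cover its children of length at most $\rho$ one
by one, or we can cover all of $B$. So the number of intervals of length $\rho$ needed
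for these children is at most
$$
\min\{3a_{k+1},\,2|B|/\rho\}\le(3a_{k+1})^{1-\beta}(2|B|/\rho)^\beta .
$$
By \eqref{growth},
$$
N(\rho)\lesssim\rho^{-\beta}\sum_{k\ge0}a_{k+1}^{1-\beta}b_{k,\beta}
\sim\rho^{-\beta}\sum_{k\ge0}b_{k+1,\beta}.
$$
The series converges by \eqref{series}. Hence $\overline{\dim}_B\,\Sigma\le\beta$, and
$\overline{\dim}_B\,\Sigma=s^*$ follows.

\subsection{The Hausdorff dimension}

If $\beta>s_*$, then $b_{k,\beta}\le1$ for infinitely many $k$. As $\G_k$ covers
$\Sigma$ and $d_k\to0$, we get $\dim_H\Sigma\le s_*$.

Now let $0<\beta<s_*$; in particular $\beta<1$. Let $U$ be a bounded open interval.
Denote by $\mathscr U_k$ the set of bands of $\G_k$ that lie in $U$ and, if $k\ge1$,
whose parent does not. Such a parent contains an endpoint of $U$, so there are at most
two of them. Therefore $\#\mathscr U_k\le6a_k$, where $a_0:=1$, and H\"older's
inequality gives
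$$
\sum_{B\in\mathscr U_k}|B|^\beta\le(6a_k)^{1-\beta}|U|^\beta .
$$
Every band of $\G_n$ that lies in $U$ is contained in a member of some $\mathscr U_k$
with $k\le n$. By \eqref{mass} and \eqref{growth},
$$
\mu_{n,\beta}(U)\le\sum_{k=0}^n\sum_{B\in\mathscr U_k}\mu_{n,\beta}(B)
\lesssim|U|^\beta\sum_{k=0}^n\frac{a_k^{1-\beta}}{b_{k,\beta}}
\lesssim|U|^\beta\sum_{k\ge0}\frac1{b_{k,\beta}} .
$$
By \eqref{series}, $\mu_{n,\beta}(U)\le C_\beta|U|^\beta$ with $C_\beta$ independent of
$n$ and $U$.

Let $(U_i)$ be a cover of the compact set $\Sigma$ by bounded open intervals. For large
$n$ each band of $\G_n$ lies in some $U_i$, because it meets $\Sigma$ and $d_n\to0$.
Hence
$$
1\le\sum_i\mu_{n,\beta}(U_i)\le C_\beta\sum_i|U_i|^\beta .
$$
Thus $\dim_H\Sigma\ge\beta$, which completes the proof of \eqref{formula}.

\section{Proof of \eqref{dichotomy}}\label{dich-sec}

In view of \eqref{formula} and $s^*\le1$, the remaining assertions of Theorem
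\ref{main} follow from the next proposition.

\begin{prop}
{\rm(i)} If $\delta_k\to\infty$ along a sequence of indices, then $\liminf s_k\ge1$
along it.

{\rm(ii)} If $\delta_k$ is bounded along a sequence of indices, then $\limsup s_k<1$
along it.

{\rm(iii)} $s_*>0$.
\end{prop}

\begin{proof}
The letter $c$ denotes positive constants depending only on $\alpha$ and $V$.

(i) Iterating \eqref{growth} gives
\begin{equation}\label{lower}
b_{k,\beta}\ge(c\,\delta_k^{1-\beta})^k\qquad(0\le\beta\le1).
\end{equation}
For fixed $\beta<1$ this eventually exceeds $1$ along the sequence, and then
$s_k>\beta$.

(ii) By \eqref{growth}, the bands of types \II\ and \III\ carry a definite proportion
of the total length $b_{k-1,1}$. So Proposition \ref{step}(i) yields
$b_{k,1}\le(1-ca_k^{-2})b_{k-1,1}$. By the inequality of arithmetic and geometric
means,
$$
b_{k,1}\le8\exp\Big(-c\sum_{i=1}^ka_i^{-2}\Big)\le8\exp(-ck\delta_k^{-2}).
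$$
Also $b_{k,0}=\#\G_k\le2(3\delta_k)^k$. If $\delta_k\le K$, H\"older's inequality gives
$$
b_{k,\beta}\le b_{k,0}^{1-\beta}\,b_{k,1}^\beta
\le8\big[(3K)^{1-\beta}e^{-c\beta/K^2}\big]^k .
$$
For some $\beta<1$ the bracket is less than $1$. Then $s_k<\beta$ eventually along the
sequence.

(iii) Let $L_n$ be the average of $\ln(4/|B|)$ over $B\in\G_n$. If
$B_0\supset\cdots\supset B_n=B$ with $B_k\in\G_k$, then
$$
\ln\frac4{|B|}=\sum_{k=1}^n\ln\frac{|B_{k-1}|}{|B_k|}.
$$
By Proposition \ref{step}, the $k$-th term is $\lesssim a_k$ if $B_k$ has type \II, and
$\lesssim1+\ln a_k$ otherwise. There are at most $b_{k-1,0}$ bands of type \II\ in
$\G_k$. So by Theorem \ref{gibbs} with $\beta=0$, the first case occurs for a
proportion $\lesssim b_{k-1,0}/b_{k,0}\sim1/a_k$ of all $B\in\G_n$. Hence
$L_n\lesssim n+n\ln\delta_n$.

By (B), each band has at least two descendants three orders later, so
$b_{n,0}\ge2^{n/3}$. Together with \eqref{lower} for $\beta=0$, this shows that
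$L_n\lesssim\ln b_{n,0}$. Finally, by convexity of the exponential,
$$
1=\sum_{B\in\G_n}|B|^{s_n}\ge b_{n,0}\,e^{-s_nL_n},
$$
and so $s_n\ge(\ln b_{n,0})/L_n\gtrsim1$.
\end{proof}

\section{Generating polynomials and ladders}\label{ladder-sec}

In this section and the next, all constants depend only on $V$. Put
$$
\kappa=\frac1{V-2}<\frac12,\qquad\lambda=\frac\kappa{1-\kappa}=\frac1{V-3}<1 .
$$

\subsection{The phase equation}

For $|u|\le2$ and $0\le\theta\le\pi$ define
$$
g(u,\theta)=\arcsin\frac{u\sin\theta}{\sqrt{V^2+4\sin^2\theta}},\qquad
D(u,\theta)=\sqrt{V^2+(4-u^2)\sin^2\theta}\ \ge V.
$$
These functions are smooth, and
$$
\partial_1g=\frac{\sin\theta}{D},\qquad
\partial_2g=\frac{V^2u\cos\theta}{(V^2+4\sin^2\theta)D}.
$$
As $g(0,\theta)=0$, it follows that
\begin{equation}\label{gbound}
|g|\le\frac{2\sin\theta}V,\qquad|\partial_2g|\le\frac2V .
\end{equation}

A \emph{label} is a triple of integers $e=(m,\epsilon,l)$ with $\epsilon=\pm1$ and
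$0<l<m$. Given a label and $(u,v)\in Q:=[-2,2]^2$, consider the equation
\begin{equation}\label{phase}
m\theta+g(u,\theta)-\epsilon g(v,\theta)=l\pi .
\end{equation}
As $\theta$ runs over $[0,\pi]$, the left side goes from $0$ to $m\pi$. Its derivative
$J$ in $\theta$ satisfies $|J-m|\le4/V<1$. So \eqref{phase} has a unique solution
$\theta=\theta_e(u,v)\in(0,\pi)$, which is smooth on $Q$. Define
$$
F^e(u,v)=2\cos\theta_e(u,v).
$$

\begin{lem}\label{F}
For every label $e=(m,\epsilon,l)$, the function $F=F^e$ has the following properties
on $Q$.

{\rm(i)} $|F_u|,|F_v|\le\kappa$, and $F_v$ has the sign of $-\epsilon$.

{\rm(ii)} $|F_v|\sim m^{-1}\sin^2(l\pi/m)$ and $F\le2\cos(2/m)$.

{\rm(iii)} $F_u$ and $\ln|F_v|$ are Lipschitz, with a constant independent of $e$.
\end{lem}

\begin{proof}
Write $\theta=\theta_e(u,v)$. Implicit differentiation gives
\begin{align*}
\theta_u&=-\frac{\sin\theta}{JD(u,\theta)},&
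\theta_v&=\frac{\epsilon\sin\theta}{JD(v,\theta)},\\
F_u&=\frac{2\sin^2\theta}{JD(u,\theta)},&
F_v&=-\frac{2\epsilon\sin^2\theta}{JD(v,\theta)}.
\end{align*}
Since $JD\ge(2-4/V)V=2/\kappa$, we have (i).

By \eqref{gbound}, $|m\theta-l\pi|\le\sin\theta$. Hence $\theta\ge(\pi-1)/m\ge2/m$ and
$|\sin\theta-\sin(l\pi/m)|\le\frac12\sin\theta$. As $JD\sim m$, (ii) follows.

Since $|\theta_u|,|\theta_v|\le\sin\theta$, the partial derivatives of both $\theta$
and $\ln\sin\theta$ are bounded by $1$. As functions of
$(u,v,\theta)\in Q\times[0,\pi]$, the quantities $J-m$ and $D$ are smooth and do not
depend on $m$ or $l$. Also $J,D\ge1$. Therefore $\ln|F_u|$ and $\ln|F_v|$ have
uniformly bounded gradients. So does $F_u$, because $|F_u|\le\kappa$.
\end{proof}

\subsection{Rungs and ladders}

A \emph{trace triple} is a triple $(u,y,z)$ of real polynomials in $x$ such that
\begin{equation}\label{fricke}
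u^2+y^2+z^2-uyz=V^2+4 .
\end{equation}
Given one, define
$$
\tau_0=u,\quad\tau_1=z,\quad\tau_{p+1}=y\tau_p-\tau_{p-1},\qquad
\Phi_{m,\epsilon}(u,y,z)=(y,\tau_m,\tau_{m+\epsilon}).
$$
The result is again a trace triple, since
$\tau_p^2+\tau_{p+1}^2-y\tau_p\tau_{p+1}$ does not depend on $p$. We call the triples
$(\eta_1u,\eta_2y,\eta_1\eta_2z)$ with $\eta_1,\eta_2=\pm1$ \emph{equivalent} to
$(u,y,z)$. Such a change multiplies $\tau_p$ by $\eta_1\eta_2^p$, so
$\Phi_{m,\epsilon}$ preserves equivalence.

\begin{defi}
A \emph{rung} $(B;u,y,z)$ is a compact interval $B$ with a trace triple such that
$y(B)=[-2,2]$ and, on $B$,
$$
y'\ne0,\qquad|u|\le2,\qquad|u'|\le|y'|,\qquad2z>uy .
$$
\end{defi}

\begin{lem}\label{rung}
Let $(B;u,y,z)$ be a rung, $m\ge2$ and $\epsilon=\pm1$. The set
$\{x\in B:|\tau_m(x)|\le2\}$ is a disjoint union of compact intervals
$B_1,\dots,B_{m-1}$ in the interior of $B$, with the following property. For $0<l<m$
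put
$$
\eta=\epsilon(-1)^l,\qquad v=\eta\tau_m,\qquad w=\eta\tau_{m+\epsilon},\qquad
F=F^{(m,\epsilon,l)}.
$$
Then $(B_l;y,v,w)$ is a rung, and on $B_l$
\begin{equation}\label{cross}
y=F(u,v),\qquad\frac{y'}{v'}=\frac{F_v(u,v)}{1-F_u(u,v)\,u'/y'},\qquad
\Big|\frac{y'}{v'}\Big|\le\lambda .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{fricke} and $2z>uy$, on $B$ we have
$$
2z-uy=\sqrt{4V^2+(4-u^2)(4-y^2)} .
$$
At the endpoints of $B$, where $y=\pm2$, this gives $\tau_m=(\pm1)^m(u\pm mV)$, so
$|\tau_m|>2$ there.

At an interior point write $y=2\cos\theta$ with $0<\theta<\pi$, and put
$R=\sqrt{4+V^2/\sin^2\theta}$. Then $z=u\cos\theta+D(u,\theta)$, while for $|\xi|\le2$
$$
R\sin g(\xi,\theta)=\xi,\qquad R\cos g(\xi,\theta)=D(\xi,\theta)/\sin\theta .
$$
It follows that
\begin{equation}\label{sine}
\tau_p=R\sin\big(p\theta+g(u,\theta)\big),
\end{equation}
because the two sides agree for $p=0,1$ and obey the same recursion. Thus
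$|\tau_m|\le2$ if and only if
\begin{equation}\label{window}
m\theta+g(u,\theta)=l\pi+\epsilon g(\xi,\theta)
\end{equation}
for some $l\in\Z$ and $\xi\in[-2,2]$, and in that case $\xi=\epsilon(-1)^l\tau_m$. The
integer $l$ is unique, since $|g|<\pi/2$. It satisfies $0<l<m$, since
$|m\theta-l\pi|\le\sin\theta<\min\{\theta,\pi-\theta\}$. Let $B_l$ be the set of points
that give the value $l$.

By \eqref{phase}, $x\in B_l$ if and only if $y(x)=F(u(x),\xi)$ for some
$\xi\in[-2,2]$, and then $\xi=v(x)$. For fixed $\xi$, the function $y-F(u,\xi)$ has
opposite signs at the endpoints of $B$, because $|F|<2$. Its derivative $y'-F_uu'$ does
not vanish on $B$. So it has exactly one zero, which depends continuously on $\xi$.
Hence $B_l$ is a compact interval and $v(B_l)=[-2,2]$.

Differentiating $y=F(u,v)$ on $B_l$ gives $y'-F_uu'=F_vv'$. Thus $v'\ne0$, and
\eqref{cross} follows from Lemma \ref{F}(i). Finally, \eqref{sine} and \eqref{window}
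give
$$
2w-yv=2\eta\epsilon R\sin\theta\cos\big(m\theta+g(u,\theta)\big)
=2R\sin\theta\cos g(v,\theta)>0 .
$$
So $(B_l;y,v,w)$ is a rung.
\end{proof}

We say that $(B_l;y,v,w)$ is obtained from $(B;u,y,z)$ by the label $(m,\epsilon,l)$.
Its triple is equivalent to $\Phi_{m,\epsilon}(u,y,z)$. Applying a word
$e_1\cdots e_n$ of labels to a rung, one label after another, produces a
\emph{ladder} of rungs
$$
(B^i;h_{i-1},h_i,z_i),\qquad0\le i\le n,\qquad B^0\supset\cdots\supset B^n .
$$
Put $r_i=h_{i-1}'/h_i'$. Then $|r_0|\le1$ on $B^0$. By \eqref{cross}, for $1\le i\le n$
we have on $B^n$
\begin{equation}\label{ladder}
h_{i-1}=F^{e_i}(h_{i-2},h_i),\qquad
r_i=\frac{F^{e_i}_v(h_{i-2},h_i)}{1-F^{e_i}_u(h_{i-2},h_i)\,r_{i-1}},\qquad
|r_i|\le\lambda .
\end{equation}

\subsection{Coding of the bands}

\begin{lem}\label{coding}
One can attach to each $B\in\G_k$, $k\ge0$, a rung on $B$ whose triple is equivalent to
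$$
\begin{array}{ll}
(t_{(k,0)},\,t_{(k,1)},\,t_{(k+1,0)})&\text{for type }\I,\\[2pt]
(t_{(k,-1)},\,t_{(k+1,0)},\,t_{(k,0)})&\text{for type }\II,\\[2pt]
(t_{(k,0)},\,t_{(k+1,0)},\,t_{(k,1)})&\text{for type }\III,
\end{array}
$$
in such a way that the rungs of the children of $B$ are obtained from that of $B$ by
the following words, where $a=a_{k+1}$:
$$
\begin{array}{lll}
\II\to\I:&(a+2,-1,l),&1\le l\le a+1,\\
\II\to\III:&(a+1,1,l),&1\le l\le a,\\
\III\to\I:&(a+1,-1,l),&1\le l\le a,\\
\III\to\III:&(a,1,l),&1\le l\le a-1,\\
\I\to\II:&(2,-1,1)&\text{repeated $a-1$ times.}
\end{array}
$$
\end{lem}

\begin{proof}
For $k=0$ take the rungs
$$
([V-2,V+2];\,2,\,x-V,\,x)\quad\text{and}\quad([-2,2];\,-2,\,x,\,V-x).
$$
Both satisfy \eqref{fricke} and $2z-uy=2V$. We continue by induction on $k$.

For the listed triple of type \III, \eqref{rec} gives $\tau_p=t_{(k,p)}$. By
\eqref{shift}, $\Phi_{a+1,-1}$ and $\Phi_{a,1}$ send it to the listed triples of order
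$k+1$ and of types \I\ and \III\ respectively. For type \II\ we have
$\tau_p=t_{(k,p-1)}$, so the same holds with $m$ increased by one. For type \I,
\eqref{rec} gives
$$
\Phi_{2,-1}(t_{(k,p-1)},t_{(k,p)},t_{(k+1,0)})=(t_{(k,p)},t_{(k,p+1)},t_{(k+1,0)}).
$$
By \eqref{shift}, $a-1$ such steps lead to the listed triple of order $k+1$ and type
\II.

In each case let $(B';u,y,z)$ be a resulting rung. By Lemma \ref{rung}, $B'$ is a
component of $\{|y|\le2\}$; for the empty word this is true because $B'=B$. Also
$|u|\le2$ on $B'$. So $B'$ is a child of $B$ of the stated type, by Definition
\ref{types}. The numbers of children found in this way are those in (B), so there are
no others.
\end{proof}

\section{Bounded distortion and covariation}\label{cov-sec}

\begin{prop}\label{compare}
Consider two ladders with the same word $e_1\cdots e_n$, the second one marked by
tildes. For all $x\in B^n$ and $\tilde x\in\tilde B^n$,
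$$
\left|\frac{h_0'(x)}{h_n'(x)}\right|\sim
\left|\frac{\tilde h_0'(\tilde x)}{\tilde h_n'(\tilde x)}\right| .
$$
\end{prop}

\begin{proof}
We evaluate all functions of the first ladder at $x$ and those of the second at
$\tilde x$. Put $\Delta_i=|h_i-\tilde h_i|\le4$ and $S=\sum_{i=-1}^n\Delta_i$. By
\eqref{ladder} and Lemma \ref{F}(i),
\begin{equation}\label{delta}
\Delta_{i-1}\le\kappa(\Delta_{i-2}+\Delta_i)\qquad(1\le i\le n).
\end{equation}
Summing over $i$ gives $S-8\le2\kappa S$, that is, $S\le8/(1-2\kappa)$.

Put $\Gamma_i=\big|\ln|r_i|-\ln|\tilde r_i|\big|$ for $1\le i\le n$. By Lemma \ref{F},
for every label the function $\ln|F_v|-\ln(1-F_ur)$ on $Q\times[-1,1]$ is Lipschitz in
$(u,v)$ with a uniform constant $C$, and Lipschitz in $r$ with constant
$\kappa/(1-\kappa)=\lambda$. So \eqref{ladder} yields
$$
\Gamma_i\le C(\Delta_{i-2}+\Delta_i)+\lambda|r_{i-1}-\tilde r_{i-1}| .
$$
We have $|r_0-\tilde r_0|\le2$. For $i\ge1$ the numbers $r_i$ and $\tilde r_i$ have the
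same sign and modulus at most $1$, so $|r_i-\tilde r_i|\le\Gamma_i$. Summing again, we
obtain
$$
(1-\lambda)\sum_{i=1}^n\Gamma_i\le2CS+2\lambda .
$$
Since $h_0'/h_n'=r_1\cdots r_n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
(i) Lemma \ref{coding} gives a ladder from a band of order $0$ to $B$, with $h_0'=1$
and $h_n=\pm h$. Comparing this ladder with itself shows that
$|h'(x)|\sim|h'(\tilde x)|$ for $x,\tilde x\in B$. By the mean value theorem,
$|h'(\tilde x)|\,|B|=4$ for some $\tilde x\in B$.

(ii) Let $B'$ be a descendant of $B$, and let the ladder from $B$ to $B'$ have $j$
steps. By (i),
\begin{equation}\label{ratio}
\frac{|B'|}{|B|}\sim\left|\frac{h_0'(x)}{h_j'(x)}\right|=|r_1(x)\cdots r_j(x)|
\qquad(x\in B').
\end{equation}
A member of $\G_n(B)$ is specified by choosing, at each order, one of the words in
Lemma \ref{coding}. The available sequences of choices depend only on $k$, $n$ and the
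type of $B$. Let $\tilde B'$ be the descendant of $\tilde B$ given by the same choices
as $B'$, and apply \eqref{ratio} and Proposition \ref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By \eqref{ladder} and Lemma \ref{F}, a step with label $(m,\epsilon,l)$ has
$|r_i|\sim m^{-1}\sin^2(l\pi/m)$. Together with \eqref{ratio} and Lemma \ref{coding},
this proves (ii) and the first assertion of (i).

Let $(B;u,y,z)$ be the rung of a band as in (i). By \eqref{cross} and Lemma
\ref{F}(ii), no child meets the subinterval of $B$ on which $y>2\cos\frac2{a_k+2}$. Its
image under $y$ has length $\sim a_k^{-2}$. By Theorem \ref{cov}(i), its own length is
$\sim a_k^{-2}|B|$.

Finally, a band of type \I\ has no child of type \I. So the ladder from order $0$ to a
band of $\G_k$ has $n\ge\lfloor k/2\rfloor$ steps. On that band
$|h_n'|\ge\lambda^{-n}$, so its length is at most $4\lambda^n$. This is (iii).
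\end{proof}

\section{The Gibbs like estimate}\label{gibbs-sec}

We prove Theorem \ref{gibbs}. Fix $\beta\in[0,1]$, omit it from the notation, and put
$A_k=a_k^{1-\beta}$. Since $\sin^2\le\sin^{2\beta}\le1$ on $[0,\pi]$ and
$\sum_{l=1}^{m-1}\sin^2(l\pi/m)=m/2$, we have
$$
\sum_{l=1}^{m-1}\Big(\frac1m\sin^2\frac{l\pi}m\Big)^\beta\sim m^{1-\beta}
\qquad(m\ge2).
$$
Let $B\in\G_{k-1}$ have type $T$. By Proposition \ref{step} and Theorem \ref{cov}(ii),
the sum of $(|B'|/|B|)^\beta$ over its children $B'$ of type $T'$ is comparable to the
$(T,T')$ entry of
\begin{equation}\label{matrix}
\begin{pmatrix}0&\zeta_k&0\\A_k&0&A_k\\A_k&0&\chi_kA_k\end{pmatrix}.
\end{equation}
Here $\zeta_k\le1$ is the value of this sum for one chosen band of type \I, and
\begin{equation}\label{cases}
\chi_k=1\ \text{ if }a_k\ge2;\qquad\quad
\chi_k=0,\ \ A_k=\zeta_k=1\ \text{ if }a_k=1 .
\end{equation}
We use \eqref{matrix} first by columns and then by rows. Each comparison below involves
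at most two consecutive steps, so the constants do not accumulate.

\begin{proof}[Proof of \eqref{growth}]
For $k\ge1$ the columns give
$$
b_k^{\I}\sim A_k(b_{k-1}^{\II}+b_{k-1}^{\III}),\qquad
b_k^{\II}\sim\zeta_kb_{k-1}^{\I},\qquad
b_k^{\III}\sim A_k(b_{k-1}^{\II}+\chi_kb_{k-1}^{\III}).
$$
Also $b_0^{\III}=b_0^{\I}$. Thus $b_k^{\III}\lesssim b_k^{\I}$ for all $k\ge0$. If
$a_k\ge2$, then $b_k^{\I}\sim b_k^{\III}$. If $a_k=1$, then by \eqref{cases}
$$
b_k^{\I}\sim b_{k-1}^{\II}+b_{k-1}^{\III}\lesssim b_{k-1}^{\II}+b_{k-1}^{\I}
\sim b_k^{\III}+b_k^{\II}.
$$
Hence $b_k\sim b_k^{\II}+b_k^{\III}$ for all $k\ge0$. Therefore
$b_k^{\I}\sim A_kb_{k-1}$, while $b_k^{\II},b_k^{\III}\lesssim A_kb_{k-1}$. We conclude
that
\begin{equation}\label{past}
b_k\sim b_k^{\I}\sim b_k^{\II}+b_k^{\III}\sim A_kb_{k-1}\qquad(k\ge1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of \eqref{mass}]
There are finitely many bands of order at most $1$, and $\mu_n\le1$. So we may assume
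$2\le k\le n$. By (B), all three types then occur in $\G_k$. For $B\in\G_k$ put
$$
W(B)=\sum_{B'\in\G_n(B)}\big(|B'|/|B|\big)^\beta ,
$$
and let $W_k^T$ be the value of $W$ at one chosen band of order $k$ and type $T$. By
Theorem \ref{cov}(ii), $W(B)\sim W_k^T$ for every such band. We have $W_n^T=1$, and for
$k<n$ the rows of \eqref{matrix} give
\begin{gather*}
W_k^{\I}\sim\zeta_{k+1}W_{k+1}^{\II},\qquad
W_k^{\II}\sim A_{k+1}(W_{k+1}^{\I}+W_{k+1}^{\III}),\\
W_k^{\III}\sim A_{k+1}(W_{k+1}^{\I}+\chi_{k+1}W_{k+1}^{\III}).
\end{gather*}
Thus $W_k^{\III}\lesssim W_k^{\II}$ for $2\le k\le n$. If $k=n$ or $a_{k+1}\ge2$, then
$W_k^{\II}\sim W_k^{\III}$. Otherwise, by \eqref{cases},
$$
W_k^{\II}\sim W_{k+1}^{\I}+W_{k+1}^{\III}\lesssim W_{k+1}^{\I}+W_{k+1}^{\II}
\sim W_k^{\III}+W_k^{\I}.
$$
In all cases $W(B)\lesssim W_k^{\I}+W_k^{\III}$ for every $B\in\G_k$. Now \eqref{past}
gives
$$
b_n\sim\sum_Tb_k^TW_k^T\gtrsim b_k^{\I}W_k^{\I}+(b_k^{\II}+b_k^{\III})W_k^{\III}
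\sim b_k(W_k^{\I}+W_k^{\III})\gtrsim b_kW(B).
$$
Hence $\mu_n(B)=|B|^\beta W(B)/b_n\lesssim|B|^\beta/b_k$.
\end{proof}

\end{document}
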